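\documentclass[prd,aps,a4paper,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Gauge shocks in moving puncture evolutions of black hole
binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many simulations of binary black hole mergers and their recoil combine
puncture initial data, 1+log slicing and a pre-collapsed initial lapse
$\psi^{-n}$, with $n=2$ or $4$. I prove that for every $n>1$ this
continuum problem has no smooth solution beyond a finite time, whatever
the masses, momenta and spins. Gauge shocks form near each puncture:
the mean curvature of the slices diverges, while the lapse and the
spacetime stay regular. For bounded spins and momenta, the lifespan is
at most a constant times the smallest puncture mass, uniformly in the
separation and the mass ratio. For $n=2$, the shock reaches radius $R$
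in the inner end of a puncture of mass $m$ at time
$[2^{-5/6}+o(1)]R^2/m$. The mechanism is absent for $0<n\le1$. No
symmetry is assumed. This confirms, for these initial lapses, a
suggestion of Garfinkle, Gundlach and Hilditch.
\end{abstract}

\maketitle

\section{Introduction}

Gundlach's report on the numerical relativity sessions at GR18
\cite{GR18} records that several groups could evolve black hole
binaries through merger, with evidence of convergence and with roughly
consistent wave forms and recoil velocities. Most of them used moving
punctures. The report also asks why this method works. The answer it
gives, based on a single Schwarzschild black hole, is that numerical
error removes the inner end of the wormhole and lets the slices become
stationary.

This leaves open what the codes would converge to if they did resolve
the inner end. Here I show that, with the usual pre-collapsed lapse,
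there is no smooth solution for them to converge to. The result holds
for the full nonlinear problem and for any number of black holes.
Under-resolving the puncture therefore also hides a singularity of the
gauge.

Sec.~\ref{sec:overview} reviews the problem and states the results, and
can be read on its own. Sec.~\ref{sec:puncture} finds a self-similar
solution that governs the slicing near any puncture.
Sec.~\ref{sec:shock} proves that its singularity persists in the exact
problem. Sec.~\ref{sec:other} treats other initial lapses. The work is
entirely analytic.

\section{Moving puncture evolutions}
\label{sec:overview}

\subsection{Background}

Puncture data \cite{BrandtBruegmann} on $\mathbb R^3$ minus finitely
many points are
\begin{gather}
\gamma_{ij}=\psi^4\delta_{ij},\quad K_{ij}=\psi^{-2}\hat K_{ij},\quad
\psi=\psi_{BL}+\psi_c,\\
\psi_{BL}=1+\sum_I\frac{m_I}{2r_I},\quad
\Delta\psi_c=-\frac18\psi^{-7}|\hat K|^2 .
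\end{gather}
Here $r_I$ is the distance from puncture $I$, and $\hat K_{ij}$ is a
sum of tracefree Bowen-York tensors \cite{BowenYork} with momenta $P_I$
and spins $S_I$. The correction $\psi_c\ge0$ is bounded and vanishes at
infinity. Each puncture represents a further asymptotically flat end.

I consider Bona-Mass\'o slicing conditions \cite{BonaMasso} of the form
\begin{equation}
\label{BM}
(\partial_t-\beta^i\partial_i)\alpha=-\alpha F(\alpha)K,\qquad
F_0\equiv F(0)>0,
\end{equation}
with $F$ smooth. The standard 1+log condition is $F=2$. Equation
(\ref{BM}) is a wave equation for the slices. Its characteristics, the
gauge cones, have speed $\sqrt{\alpha F}$ in proper distance per
coordinate time.

The slices do not depend on the shift. By a {\em smooth slicing} I
therefore mean a smooth family of spacelike embeddings of the initial
slice, or of part of it, into the maximal Cauchy development. The
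family moves with velocity $\alpha N^a$, where $N^a$ is the unit normal
and $\alpha>0$ obeys (\ref{BM}) with $\beta^i=0$.

This covers any constraint-satisfying BSSN or Z4c solution whose slices
are Cauchy surfaces and whose shift is bounded and Lipschitz, with the
punctures moving at velocity $-\beta^i$. One removes the shift by
following the normal worldlines, which in that case cannot run into a
puncture.

\subsection{History and state of the art}

The moving puncture method was introduced in \cite{Brownsville,Goddard}.
The first of these papers used 1+log slicing with the initial lapse
$\alpha_0=\psi_{BL}^{-2}$. Recoil calculations have also used
$\psi^{-4}$ \cite{Choi} and $2/(1+\psi_{BL}^4)$ \cite{RIT}, and
$\psi^{-2}$ remains a typical choice \cite{Etienne}. For Schwarzschild,
the numerical slices settle down to a stationary ``trumpet''
\cite{Hannam}. That this transition relies on finite resolution was
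shown in \cite{Brown,GGH}.

Alcubierre \cite{Alcubierre} discovered that hyperbolic slicing
conditions can form shocks, analysed them along characteristics, and
found a family of conditions designed to avoid them. The closest
earlier work is that of Garfinkle, Gundlach and Hilditch \cite{GGH}.
They found gauge shocks numerically in spherically symmetric 1+log
evolutions with several choices of initial slice and lapse. They
suggested that such shocks might also be present in the continuum limit
of binary simulations, hidden by low resolution.

Later work has tested shock-avoiding slicings \cite{BaumgarteHilditch}
and reduced the sharp lapse pulse in binary evolutions \cite{Etienne}.
I know of no earlier proof that a gauge shock forms from puncture data,
even for Schwarzschild.

\subsection{Results}

Only the asymptotics of the inner end matter. Consider any smooth vacuum
data with $K=0$ and an end with coordinates $X^i$ and radius $R=|X|$.
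Assume that for some $b>0$, $n>0$, all $j\ge0$ and $R\ge C_0b$,
\begin{multline}
\label{H}
|\partial^j(\gamma_{il}-\delta_{il})|+R\,|\partial^jK_{il}|\\
+\big|\partial^j\big[(R/b)^n\alpha_0-1\big]\big|\le C_j\,b\,R^{-1-j}.
\end{multline}
Define
\begin{equation}
k=1+\frac n2,\qquad
{\cal S}_\lambda=\{\lambda/\Lambda\le R\le\Lambda\lambda\}.
\end{equation}

\begin{theorem}
\label{thm:shock}
Let $n>1$. There are constants $s_*>0$ and $\Lambda>1$, depending only
on $n$, such that the following hold whenever $\lambda/b$ exceeds a
bound depending only on $n$, $F$ and the $C_j$.

(a) The data on the shell ${\cal S}_\lambda$ determine a smooth
solution of (\ref{BM}) in a region that has a gauge shock on its
boundary. More precisely, the timelike geodesic normal to the initial
slice at some point of ${\cal S}_\lambda$, of radius $R_\lambda$, leaves
this region at a regular point of the spacetime, at time
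\begin{equation}
\label{tshock}
t_\lambda=\frac{s_*+o(1)}{\sqrt{F_0b^n}}\,R_\lambda^{\,k}
\qquad(\lambda/b\to\infty).
\end{equation}
Along this geodesic, $N^a$ and $\alpha$ have finite limits, that of
$\alpha$ is positive, and $K\sqrt{t_\lambda-t}$ tends to a negative
constant.

(b) There is no smooth slicing of ${\cal S}_\lambda$ for
$0\le t\le t_\lambda$.

For $n=2$, $s_*=2^{-4/3}$.
\end{theorem}

\begin{corollary}
\label{cor:binary}
Take any puncture data, with $\alpha_0$ equal to $\psi^{-n}$,
$\psi_{BL}^{-n}$ or $2/(1+\psi_{BL}^n)$ and $n>1$. Choose $\chi\ge1$
such that $|P_I|\le\chi m_I$, $|S_I|\le\chi m_I^2$, and punctures $I$
and $J$ are at least $(m_I+m_J)/\chi$ apart. Then no smooth slicing
exists up to the time
\begin{equation}
t=C\min_I m_I ,
\end{equation}
where $C$ depends only on $n$, $F$, $\chi$ and the number of punctures.
\end{corollary}

For a wide binary, or one with a small mass ratio, the smooth solution
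thus ends after a small fraction of an orbit. For 1+log slicing with
$\alpha_0=\psi^{-2}$, near a puncture of mass $m$, (\ref{tshock})
becomes
\begin{equation}
\label{law}
t\simeq2^{-5/6}\,\frac{R^2}{m}=2^{-29/6}\,\frac{m^3}{r^2},
\end{equation}
where $r=m^2/4R$ is the initial distance from the puncture. The spins,
the momenta and the companion do not enter at this order.

The restriction $n>1$ in Theorem~\ref{thm:shock} is sharp.

\begin{theorem}
\label{thm:noshock}
Let $0<n\le1$ and fix any $\Lambda>1$. If $\lambda/b$ is large enough,
the solution of (\ref{BM}) is smooth on the whole domain of dependence
of ${\cal S}_\lambda$ with respect to the gauge cones.
\end{theorem}

\section{The slicing near a puncture}
\label{sec:puncture}

\subsection{Puncture data}

I first derive Corollary~\ref{cor:binary} from Theorem~\ref{thm:shock}.
Constants here depend only on $n$, $\chi$ and the number of punctures.
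The source of $\psi_c$ is bounded by
\begin{equation}
C\sum_I\Big(1+\frac{m_I}{2r_I}\Big)^{-7}
\Big(\frac{m_I^2}{r_I^4}+\frac{m_I^4}{r_I^6}\Big).
\end{equation}
Each term has a bounded Newtonian potential, and by scaling the bound
does not depend on $m_I$. Hence $0\le\psi_c\le C$.

Fix one puncture, drop its index, and put $\psi_r=\psi-m/2r$. For
$r\le m/2\chi$ we have $1\le\psi_r\le C$,
$|\partial^j\hat K|\le C_jm^2r^{-3-j}$, and
\begin{equation}
\Delta\psi_r=-\frac18\Big(\frac{2r}m\Big)^7
\Big(1+\frac{2r\psi_r}m\Big)^{-7}|\hat K|^2 .
\end{equation}
Interior elliptic estimates on rescaled annuli give
$|\partial^j\psi_r|\le C_jr^{-j}$ for $r\le m/4\chi$. In the inverted
coordinates $X^i=m^2r^i/4r^2$,
\begin{equation}
\gamma_{ij}=\Big(1+\frac{m\psi_r}{2R}\Big)^4\delta_{ij},\quad
\psi=\frac{2R}m\Big(1+\frac{m\psi_r}{2R}\Big),
\end{equation}
and $K_{ij}=O(m^2/R^3)$, with the corresponding bounds on derivatives.

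So (\ref{H}) holds with uniform constants. We have $b=m/2$ for the
first two lapses and $b=2^{1/n}m/2$ for the third. Applying
Theorem~\ref{thm:shock} at the lightest puncture, with $\lambda$ a
fixed large multiple of $m$, proves the corollary. Setting $n=F_0=2$
and $b=m/2$ in (\ref{tshock}) gives (\ref{law}).

\subsection{Rescaling}

Divide the spacetime metric by $\lambda^2$, and put $x=X/\lambda$ and
$\rho=|x|$. On any fixed shell in $x$, the data tend to flat data in
$C^\infty$ as $\lambda/b\to\infty$. By Cauchy stability of the Einstein
equations \cite{HawkingEllis}, the development contains a Gaussian
neighbourhood of that shell, of fixed thickness, with metric
\begin{equation}
-d\tau^2+h_{ij}(\tau,x)\,dx^idx^j,\quad
h_{ij}\to\delta_{ij}\ \hbox{in }C^\infty .
\end{equation}
The expansion $\theta=\frac12h^{ij}\partial_\tau h_{ij}$ vanishes at
$\tau=0$, because $K=0$ initially.

From now on $t$ denotes a rescaled time. Define $\epsilon$, $t$ and the
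height $u$ of the slices by
\begin{equation}
\label{scaling}
F_0\epsilon^2=\Big(\frac b\lambda\Big)^n,\quad
t_{\rm phys}=\frac{\lambda t}{F_0\epsilon},\quad
\tau=\epsilon u(t,x).
\end{equation}
Subscripts on $u$ denote derivatives, and indices are raised with
$h^{ij}$. With $W=(1-\epsilon^2u^iu_i)^{-1/2}$, the normal and lapse are
\begin{equation}
N=W(\partial_\tau+\epsilon u^i\partial_i),\qquad
\alpha=F_0\epsilon^2Wu_t .
\end{equation}
Using $K=-\nabla_aN^a$, Eq.~(\ref{BM}) becomes
\begin{multline}
\label{exact}
(\partial_t+\epsilon^2W^2u_tu^i\partial_i)(Wu_t)\\
=\frac{F(\alpha)}{F_0}W^2u_t\Big[(h^{ij}+\epsilon^2W^2u^iu^j)u_{;ij}\\
+\frac\theta\epsilon-\frac\epsilon2W^2u^iu^j\partial_\tau h_{ij}\Big].
\end{multline}
Here $u_{;ij}$ is the Hessian for $h_{ij}(\tau,\cdot)$, and all
coefficients are evaluated at $\tau=\epsilon u$. The only term with a
negative power of $\epsilon$ is harmless, since
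\begin{equation}
\frac\theta\epsilon=u\int_0^1(\partial_\tau\theta)(\sigma\epsilon u,x)
\,d\sigma\to0 .
\end{equation}

Thus (\ref{exact}) has the form
\begin{equation}
\label{quasi}
G^{\alpha\beta}(x,u,\partial u)\,u_{\alpha\beta}+g(x,u,\partial u)=0 .
\end{equation}
As $\lambda/b\to\infty$, its coefficients and initial data converge,
with all derivatives and uniformly on compact sets, to those of
\begin{equation}
\label{model}
u_t\Delta u-u_{tt}=0,\quad u|_{t=0}=0,\quad u_t|_{t=0}=\rho^{-n}.
\end{equation}
Limits below are in this sense, and ``large $\lambda$'' means large
$\lambda/b$.

\subsection{The self-similar solution}

Problem (\ref{model}) is scale-invariant. Put $s=t/\rho^k$ and
\begin{equation}
p\equiv u_t=\frac{\rho^2}{t^2}\,a(s),\qquad
u_\rho=\frac\rho t\,c(s),\qquad c=-ay .
\end{equation}
With a prime denoting $s\,d/ds$, the equations
$p_t=p(u_{\rho\rho}+2u_\rho/\rho)$ and $u_{\rho t}=p_\rho$ read
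\begin{equation}
a'+kac'=a(2+3c),\qquad ka'+c'=2a+c .
\end{equation}
Solving for the derivatives gives
\begin{equation}
\label{ode}
Da'=a(2D+a\zeta),\qquad Dy'=Q,
\end{equation}
where
\begin{gather}
D=1-k^2a,\qquad \zeta=kn-(3-k)y,\\
Q=n-y+ay\,[(3-k)y-k].
\end{gather}
The initial data require $a/s^2\to1$ and $y\to n$ as $s\to0$. I shall
use the identities
\begin{align}
Q|_{y=n}&=-\tfrac12\,a\,n(n-1)(n-2),\label{id1}\\
(k-3)Q&=n(n-1)D-\zeta\nonumber\\
&\quad+a\zeta\,[(3-k)y+k(n-1)].\label{id2}
\end{align}

Take $a$ as the independent variable:
\begin{equation}
\label{odea}
a\frac{dy}{da}=\frac Q{2D+a\zeta},\qquad
a\frac{d\ln s}{da}=\frac D{2D+a\zeta}.
\end{equation}
The first equation has a Briot-Bouquet point at $(a,y)=(0,n)$, with
exponent $-1/2$. As this is not a positive integer, there is a unique
analytic solution \cite{Hille},
\begin{equation}
\label{series}
y=n-\tfrac16n(n-1)(n-2)\,a+O(a^2).
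\end{equation}
The second equation then makes $a$ an analytic function of $s^2$ near
zero. So $\bar u=\int_0^tp\,dt$ is a smooth solution of (\ref{model})
for small $s$.

\begin{lemma}
\label{lem:ode}
If $n>1$, then $y(a)$ extends analytically beyond $a_*=1/k^2$, and
$\zeta>0$ on $[0,a_*]$.
\end{lemma}

{\em Proof.} We have $\zeta(0)=n(n-1)>0$. Let $[0,a_1)$ be the largest
subinterval of $[0,a_*)$ on which the solution exists with $\zeta>0$.
On it $y>0$, because $Q=n$ at $y=0$.

If $k\ge3$, then $\zeta\ge kn$. Also $Q<0$ for $y\ge n$ and $a>0$, so
$y\le n$.

If $k<3$, then $y<kn/(3-k)$, and (\ref{id2}) gives
\begin{equation}
\frac{d\ln\zeta}{da}\ge-\frac1{a(2D+a\zeta)} .
\end{equation}
Dropping $a\zeta$ from the denominator and integrating gives
$\zeta\ge C^{-1}\sqrt D$ on $[a_1/2,a_1)$. Dropping $2D$ instead now
gives $d\ln\zeta/da\ge-C/\sqrt D$. This is integrable, so $\zeta$ is
bounded away from zero.

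In both cases $y$ is bounded, and $\zeta$ and $2D+a\zeta$ are bounded
away from zero, as $a\to a_1$. Hence (\ref{odea}) is regular there,
$a_1=a_*$, and the solution continues beyond it. $\square$

For $n>1$, introduce
\begin{equation}
T=\ln(p\rho^n)=\ln\frac a{s^2}.
\end{equation}
By (\ref{odea}),
\begin{equation}
\label{nu}
\frac{dT}{da}=\frac\zeta{2D+a\zeta}>0,\qquad
\nu\equiv\frac{d\ln s}{dT}=\frac D{a\zeta}.
\end{equation}
So $a$, $\zeta$ and $s$ are analytic functions of $T>0$, up to and
beyond $T_*=T(a_*)$. The function $\nu$ has a simple zero at $T_*$,
where $s$ reaches a maximum $s_*$. Therefore $\bar u$ is smooth for
$s<s_*$, with $\bar u_{tt}>0$ for $t>0$. At $s=s_*$ the graph of the
lapse folds over.

For $n=2$ the solution is elementary:
\begin{equation}
y=\zeta=2,\qquad s=a^{1/2}(1-3a)^{1/6}.
\end{equation}
Setting $a_*=1/4$ gives $s_*=2^{-4/3}$. At the fold the lapse has grown
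only by the factor $e^{T_*}=4^{1/3}$.

\section{The shock without symmetry}
\label{sec:shock}

Throughout this section $n>1$. Ordinary Cauchy stability says nothing
at the fold, so I pass to variables in which the fold is smooth. This
is the idea of Alinhac's geometric blow-up \cite{Alinhac}, implemented
here by a classical Legendre transformation. The transformed equation
degenerates in the angular directions. I control angular derivatives
through the sign of the time derivative of the degenerate coefficient,
as in Christodoulou's theory of shock formation \cite{Christodoulou}
and Oleinik's estimates for weakly hyperbolic equations \cite{Oleinik}.
The estimate needed is proved in full below.

\subsection{Unfolding}

Where $u_{tt}>0$, use $p=u_t$ in place of $t$, and put $w(p,x)=pt-u$
and $\mu=w_{pp}$. Then
\begin{gather}
t=w_p,\qquad u=pw_p-w,\qquad u_i=-w_i,\nonumber\\
u_{tt}=\frac1\mu,\quad u_{ti}=-\frac{w_{pi}}\mu,\quad
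u_{ij}=\frac{w_{pi}w_{pj}}\mu-w_{ij}.\label{legendre}
\end{gather}
Multiplying (\ref{quasi}) by $-\mu$ gives an equation ${\cal F}[w]=0$.
The function ${\cal F}$ is polynomial in the second derivatives of $w$,
and so is smooth also at $\mu=0$. For large $\lambda$ it converges to
\begin{equation}
{\cal F}_\infty[w]=1+p\,(\mu\Delta w-|\nabla w_p|^2).
\end{equation}

Let $A^{\alpha\beta}=\partial{\cal F}/\partial w_{\alpha\beta}$ be the
principal symbol of the linearisation. A variation
$\xi_\alpha\xi_\beta$ of $w_{\alpha\beta}$ changes $u_{\alpha\beta}$ by
$-\omega_\alpha\omega_\beta$, where $\omega_t=\xi_p/\mu$ and
$\omega_i=\xi_i-w_{pi}\xi_p/\mu$. These are the components of the same
covector in the coordinates $(t,x)$. Hence on any solution with
$\mu>0$,
\begin{equation}
\label{AG}
A=\mu G
\end{equation}
as tensors, and $A$ is Lorentzian.

From now on I use the coordinates $z=(T,x)$, with $T=\ln(p\rho^n)$. The
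transform $\bar w$ of $\bar u$ satisfies $\bar w_p=\rho^ks(T)$. It
therefore extends analytically past $T_*$, and it solves
${\cal F}_\infty[\bar w]=0$ there too. It has $\bar\mu=t\nu/p$, which
changes sign at $T_*$.

For (\ref{model}), $G(\omega)=p\sum_i\omega_i^2-\omega_t^2$.
Substituting $dT=(dt/t-k\,d\rho/\rho)/\nu$ in (\ref{AG}) gives
\begin{equation}
\bar A(\xi)=\frac t{\rho^2}\Big[\nu\rho^2\sum_i\xi_i^2
-2k\,\xi_T\,x^i\xi_i-\zeta\xi_T^2\Big].
\end{equation}
By analyticity this also holds at and beyond $T_*$. For any $w$ near
$\bar w$, complete the square:
\begin{equation}
A(\xi)=A_0\big[H^{ij}\xi_i\xi_j-(\xi_T+B^i\xi_i)^2\big].
\end{equation}
For $\bar w$ we find $\bar A_0=t\zeta/\rho^2>0$,
$\bar B^i=kx^i/\zeta$, and
\begin{equation}
\label{Hbar}
\bar H^{ij}=\frac1{a\zeta^2}\,x^ix^j
+\frac D{a\zeta^2}\,(\rho^2\delta^{ij}-x^ix^j).
\end{equation}

Define $Z=\partial_T+B^i\partial_i$ and
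\begin{equation}
\dot H^{ij}=ZH^{ij}-H^{lj}\partial_lB^i-H^{il}\partial_lB^j .
\end{equation}
For $\bar w$, the terms involving $\bar B$ cancel by homogeneity,
leaving $\partial_T\bar H^{ij}$. The first coefficient in (\ref{Hbar})
is positive. The second is positive for $T<T_*$, and has a strictly
negative derivative at its zero $T_*$.

Fix $0<T_0<T_1<T_*$. It follows that there are $\kappa_0>0$ and
$T_2>T_*$ such that the matrix
\begin{equation}
\label{key}
\kappa_0\bar H-\dot{\bar H}\quad\hbox{is positive definite}
\end{equation}
for $T_0\le T\le T_2$. I take $T_2$ close enough to $T_*$ that
$\nu<0$ at $T_2$. Choose a constant $V$ with
\begin{equation}
\label{V}
V\rho>|\bar B|+\|\bar H\|^{1/2}
\end{equation}
on this interval. This is possible because both sides scale as $\rho$.
For $T_1\le T'\le T_2$, let
\begin{equation}
\Omega(T')=\{T_0\le T\le T',\ |\ln\rho|\le1+V(T_2-T)\}.
\end{equation}

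\subsection{The solution before the fold}
\label{sec:before}

Choose $s_1$ with $s(T_1)<s_1<s_*$, and consider the region
\begin{equation}
\label{D0}
{\cal D}_0=\{0\le s\le s_1,\ |\ln\rho|\le L+V'(s_1-s)\}
\end{equation}
of $(t,x)$-space. For $\bar u$ we have $G(ds)=-D\rho^{-2k}<0$, so the
level sets of $s$ are spacelike for the gauge cones. The lateral
boundaries are then also spacelike if $V'$ is large.

Take $L=2+V(T_2-T_0)$, so that the image of $\Omega(T_1)$ lies in the
interior of ${\cal D}_0$. Fix $\Lambda$ so that
$\ln\Lambda>L+V's_1$. All these choices depend only on $n$.

The standard theory of quasilinear wave equations \cite{Hormander}
gives existence, uniqueness and continuous dependence in such
lens-shaped regions. So for large $\lambda$, (\ref{exact}) has a smooth
solution on ${\cal D}_0$, which converges to $\bar u$ in $C^\infty$.
Its Legendre transform $w$ is defined on $\Omega(T_1)$, and
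$v\equiv w-\bar w\to0$ in $C^\infty$ there.

Let $\eta$ be the sum of $\|v\|_{C^9(\Omega(T_1))}$ and the $C^9$ norm
of ${\cal F}-{\cal F}_\infty$. The latter is taken on a fixed compact
neighbourhood of the values of $(z,\bar w,\partial\bar w,
\partial^2\bar w)$ on $\Omega(T_2)$. Then $\eta\to0$ as
$\lambda/b\to\infty$.

\subsection{An estimate up to the fold}

\begin{lemma}
\label{lem:energy}
There are constants $\delta_0>0$ and $C$, independent of $T'$ and of
large $\lambda$, with the following property. Suppose $w$ extends to a
smooth solution on $\Omega(T')$, with $\mu>0$ and
$\|v\|_{C^6}\le\delta_0$. Then $\|v\|_{C^6(\Omega(T'))}\le C\eta$.
\end{lemma}

{\em Proof.} If $\delta_0$ and $\eta$ are small, then $A_0$, $B$ and
$H$ are $C^1$-close to their values for $\bar w$. So $A_0$ is bounded
away from zero, (\ref{V}) holds for $B$ and $H$, and (\ref{key}) gives
\begin{equation}
\label{key2}
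\kappa_0H^{ij}-\dot H^{ij}\ge c_0\,\delta^{ij}
\end{equation}
with a fixed $c_0>0$. By (\ref{AG}), $H$ is positive definite. No
uniform lower bound on $H$ is used.

For a smooth function $\phi$, let
${\cal E}=(Z\phi)^2+H^{ij}\phi_i\phi_j$. Direct differentiation gives
\begin{multline}
\label{identity}
\partial_T{\cal E}+\partial_i\big(B^i{\cal E}-2H^{ij}\phi_jZ\phi\big)
=(\partial_iB^i){\cal E}+\dot H^{ij}\phi_i\phi_j\\
+2Z\phi\,\big[Z^2\phi-\partial_i(H^{ij}\phi_j)\big].
\end{multline}
The last bracket equals
$-A^{\alpha\beta}\phi_{\alpha\beta}/A_0+O(|\partial\phi|)$, where
$\partial$ includes all four derivatives.

Multiply (\ref{identity}) by $e^{-\kappa T}$ and integrate over
$\Omega(T')$. The flux through $T=T'$ is nonnegative. So is the flux
through the lateral boundaries, since their outward conormal is
$VdT\pm d\rho/\rho$ and the flux density is at least
${\cal E}\,[V-(|B|+\|H\|^{1/2})/\rho]$.

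For large $\kappa$, (\ref{key2}) and $H\ge0$ imply
\begin{equation}
(\kappa-\partial_iB^i){\cal E}-\dot H^{ij}\phi_i\phi_j
\ge\frac\kappa2(Z\phi)^2+c_0|\nabla\phi|^2 .
\end{equation}
Let $\|\cdot\|_\kappa$ be the $L^2$ norm on $\Omega(T')$ with weight
$e^{-\kappa T}$. The integral of the last term of (\ref{identity}) is at
most
\begin{equation}
\frac\kappa4\|Z\phi\|_\kappa^2+\frac C\kappa\Big(
\|A^{\alpha\beta}\phi_{\alpha\beta}\|_\kappa^2
+\|\partial\phi\|_\kappa^2\Big).
\end{equation}
As $|\partial\phi|\le C(|Z\phi|+|\nabla\phi|)$, we obtain for large
$\kappa$
\begin{equation}
\label{linear}
\|\partial\phi\|_\kappa^2\le C\int_{T=T_0}|\partial\phi|^2
+\frac C\kappa\|A^{\alpha\beta}\phi_{\alpha\beta}\|_\kappa^2 ,
\end{equation}
with $C$ independent of $\kappa$.

Next I show that for every multi-index with $|I|\le8$,
\begin{equation}
\label{commute}
|A^{\alpha\beta}\partial_\alpha\partial_\beta\partial^Iv|
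\le C\Big(\eta+\sum_{j\le9}|\partial^jv|\Big).
\end{equation}
This is trivial for $|I|\le7$. For $|I|=8$, write the equation as
${\cal G}(z,v,\partial v,\partial^2v)=0$, where
${\cal G}(z,0)=O(\eta)$ in $C^8$, and apply $\partial^I$. There are
three kinds of term.

The only term with ten derivatives of $v$ is the left-hand side of
(\ref{commute}). The term in which all derivatives act on the explicit
$z$-dependence is $O(\eta+|v|+|\partial v|+|\partial^2v|)$. Every other
term is a bounded function times a nonempty product of derivatives of
$v$ of order at most nine. At most one factor has order above six, and
the others are bounded by $\delta_0$. This proves (\ref{commute}).

Put $E=\sum_{j\le9}\|\partial^jv\|_\kappa^2$. Apply (\ref{linear}) to
each $\partial^Iv$, and bound $v$ itself by integrating $\partial_Tv$
from $T_0$. This gives
\begin{equation}
E\le C\eta^2+\frac C\kappa(\eta^2+E).
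\end{equation}
Fixing $\kappa$ large yields $\|v\|_{H^9}\le C\eta$. The domains
$\Omega(T')$ are four-dimensional and uniformly Lipschitz, so $H^9$
embeds in $C^6$ with a uniform constant. $\square$

\subsection{Proof of Theorem~\ref{thm:shock}}

Take $\lambda$ so large that $C\eta<\delta_0/2$. Let $T_\lambda$ be the
supremum of the $T'\le T_2$ for which the hypotheses of
Lemma~\ref{lem:energy} hold. By the lemma, $w$ extends to a $C^5$
function on $\Omega(T_\lambda)$, with $\mu\ge0$ and
$\|v\|_{C^5}\le C\eta$. Since $\bar\mu<0$ at $T_2$, we have
$T_\lambda<T_2$ for large $\lambda$.

Suppose $\mu>0$ on all of the compact set $\Omega(T_\lambda)$. Then the
equation is strictly hyperbolic there, the lateral boundaries and the
level sets of $T$ are spacelike, and $w$ is bounded in $C^5$. The
standard continuation theorem \cite{Hormander}, applied to the
differentiated equation, extends $w$ smoothly beyond $T_\lambda$. This
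contradicts the definition of $T_\lambda$.

Hence $\mu=0$ at some point $z_*=(T_\lambda,x_*)$. As $\bar\mu$ has a
simple zero at $T_*$, and $\mu-\bar\mu=O(\eta)$ in $C^1$,
\begin{equation}
\label{zero}
T_\lambda=T_*+O(\eta),\qquad \partial_T\mu(z_*)<0 .
\end{equation}

For $T<T_\lambda$, $t=w_p$ increases strictly with $p$ at fixed $x$.
The Legendre transformation can therefore be inverted, and gives a
smooth solution of (\ref{exact}). Join it to the part of ${\cal D}_0$
below the spacelike surface $T=T_0$, and call the resulting region
${\cal D}$. It is exhausted by lens-shaped regions based on the initial
shell.

Now approach $z_*$ along $x=x_*$, which is a geodesic normal to the
initial slice. The quantities $u$, $u_i$ and $u_t=p>0$ have finite
limits. So the endpoint lies in the Gaussian neighbourhood, and $N^a$
and $\alpha$ have the limits claimed. The time tends to
\begin{equation}
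t_*=w_p(z_*)=|x_*|^k\,[s_*+O(\eta)],
\end{equation}
which is (\ref{tshock}) after undoing (\ref{scaling}).

By (\ref{zero}) and $\partial_pt=\mu$, the ratio $\mu/\sqrt{t_*-t}$
tends to a positive constant. By (\ref{legendre}), $\mu$ times the
left-hand side of (\ref{exact}) tends to $1+O(\epsilon^2)$. That
left-hand side is a positive constant times $-\alpha F(\alpha)K$. So
$K\sqrt{t_*-t}$ tends to a negative constant, which proves (a).

For (b), suppose a smooth slicing of ${\cal S}_\lambda$ exists for
$0\le t\le t_*$. Normal worldlines are timelike for the gauge cones.
The one through any point of ${\cal D}$ therefore runs back inside
${\cal D}$ to the interior of ${\cal S}_\lambda$.

Near any point where the supposed slicing agrees with ours to first
order, its slices are graphs and solve (\ref{exact}). Local uniqueness
then propagates the agreement through the lens-shaped regions, so that
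it holds on ${\cal D}\cap\{t\le t_*\}$. By (a), $K$ is unbounded on the
compact set $[0,t_*]\times{\cal S}_\lambda$. This contradicts
smoothness. $\square$

\section{Other initial lapses}
\label{sec:other}

\subsection{Proof of Theorem~\ref{thm:noshock}}

Let $0<n\le1$, and introduce a parameter $\sigma$ by
$d\ln s=D\,d\sigma$. Then (\ref{ode}) becomes the polynomial system
\begin{equation}
\frac{da}{d\sigma}=a(2D+a\zeta),\qquad\frac{dy}{d\sigma}=Q .
\end{equation}
Our solution leaves $(a,y)=(0,n)$ at $\sigma=-\infty$. If $n=1$, then
$y=1$ and $\zeta=0$ identically, and $D>0$ for all $\sigma$.

If $n<1$, (\ref{series}) shows that the orbit enters the rectangle
\begin{equation}
0<a<a_*,\qquad\frac{kn}{3-k}<y<n,
\end{equation}
in which $\zeta<0$. It cannot leave in finite $\sigma$. On the top side
$Q<0$ by (\ref{id1}), and on the bottom side $Q>0$ by (\ref{id2}). On
the right side $da/d\sigma=a^2\zeta<0$. The bottom right corner is a
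fixed point, and the line $a=0$ is invariant.

In both cases $s$ increases for all $\sigma$, and $\bar u$ is smooth for
$s<\sup s$. Also, $a$ is bounded away from zero as $\sigma\to\infty$,
because $da/d\sigma>0$ when $a$ is small.

The radial characteristics $d\rho/dt=\pm\sqrt p$ obey
$d\ln\rho/d\sigma=ka\pm\sqrt a$. The two that pass through a point with
parameter $\sigma$ therefore start at radii whose ratio is
\begin{equation}
\exp\Big(2\int_{-\infty}^\sigma\sqrt a\,d\sigma'\Big).
\end{equation}
This tends to infinity with $\sigma$. Choose $s_1<\sup s$ at which it
exceeds $\Lambda^2$.

As in Sec.~\ref{sec:before}, for large $\lambda$ the exact solution is
smooth and close to $\bar u$ on a region (\ref{D0}), for any fixed
large $L$. Each point on its future boundary can be joined by a
past-directed gauge-causal curve to an initial point outside
${\cal S}_\lambda$. So the region contains the whole domain of
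dependence of ${\cal S}_\lambda$. $\square$

\subsection{Open questions}

Theorem~\ref{thm:noshock} covers $\alpha_0=1/\psi$ and
$1/(2\psi_{BL}-1)$. The second was among the choices preferred on
numerical grounds in \cite{Ruchlin}. The theorem excludes shocks only on
the self-similar time scale. It does not exclude their formation later,
or in the strong-field region. The case $\alpha_0=1$, for which no shock
was seen in Schwarzschild in \cite{GGH}, is covered by neither theorem.

The shocks found here are singularities of the slicing alone, and they
lie in the inner ends. They do not imply that published wave forms or
recoil velocities are wrong. They do imply that the convergence of
these quantities cannot be justified by convergence to a smooth solution
on the whole punctured slice. For the usual pre-collapsed lapses, a
justification must either remove the inner ends or allow for weak
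solutions of the slicing condition. Whether the shocks can influence the
exterior slicing of a binary remains open.

\end{document}
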